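# Universality of the exact minimax risk in sparse predictive density estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** From $n$ observations we wish to estimate the joint density of $m$ further ones, in a $d$-dimensional model whose parameter has at most $s$ nonzero coordinates. Mukherjee and Johnstone found the exact minimax Kullback–Leibler risk for the Gaussian sequence model. We show that their constant is universal. In every regular model, if $s=o(d)$ and $s\log(d/s)=o(n)$, the minimax risk is asymptotic to
$$\frac{m}{n+m}\,s\log\frac ds+\frac s2\log\Big(1+\frac mn\Big),$$
uniformly in $m\ge1$, and it is attained without knowledge of $s$. Linear and logistic regression with correlated random designs are included. Under mild further conditions we compute, at every parameter value, the predictive risk of a standard hierarchical spike-and-slab prior. This one Bayes rule is exactly minimax for each Rényi loss of order $\alpha\in(0,1]$, with constant $\alpha m/(n+\alpha m)$. We also find the exact minimax risks for Bayesian networks, Ising models and Gaussian graphical models on unknown sparse graphs.

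## 1. Introduction

In a smooth model with a fixed number $d$ of parameters, predicting $m$ observations from $n$ costs about $(d/2)\log(1+m/n)$ in Kullback–Leibler risk, whatever the model. Under sparsity, exact results of this kind have been tied to particular models with independent coordinates. The first was obtained for Gaussian sequences by Mukherjee and Johnstone (2015), hereafter MJ.

This paper gives the sparse counterpart of the classical, model-free formula.

### 1.1. Main results

Let $Z_1,\dots,Z_N$ be i.i.d. with law $P_\theta$ and density $p_\theta$, where $\theta\in\mathbb R^d$ and $N=n+m$. We observe the past $X=Z_{1:n}$ and report a density $\hat p(\cdot|X)$ for the future $Y=Z_{n+1:N}$. The loss is the Rényi divergence
$$D_\alpha(P\|Q)=-\frac1{1-\alpha}\log\int p^\alpha q^{1-\alpha},\qquad 0<\alpha<1,$$
or its increasing limit $D_1$, the Kullback–Leibler (K–L) divergence. Fix $b\in[1,\infty]$ and put
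$$\Theta[s]=\{\theta:\|\theta\|_0\le s,\ \|\theta\|\le b\},\qquad L=\log(d/s).$$
The risk and the minimax risk are
$$\rho_\alpha(\theta,\hat p)=E_\theta D_\alpha\big(P_\theta^m\,\|\,\hat p(\cdot|X)\big),\qquad R^\alpha_{n,m}=\inf_{\hat p}\sup_{\Theta[s]}\rho_\alpha(\theta,\hat p).$$
We omit $\alpha$ when it equals 1. Write $K(\theta,\theta')=D_1(P_\theta\|P_{\theta'})$ and $B(\theta,\theta')=-\log\int\sqrt{p_\theta p_{\theta'}}$.

Call the model *regular* if it has positive densities indexed by $\Theta=\{\|\theta\|\le b+1\}$ and, for a constant $\kappa\ge1$, the following hold for all $\theta,\theta+u\in\Theta$.

* **(R1)** $B(\theta,\theta+u)\ge\|u\|^2/\kappa$ and $K(\theta,\theta+u)\le\kappa\|u\|^2$.
* **(R2)** There is a score vector $\ell_\theta$ with $E_\theta\exp(|\langle v,\ell_\theta\rangle|/\kappa)\le2$ for all unit vectors $v$, and
$$\big\|p_{\theta+u}/p_\theta-1-\langle u,\ell_\theta\rangle\big\|_{L^2(P_\theta)}\le\kappa\|u\|^2\qquad\text{when }\|u\|\le1/\kappa .$$

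The Fisher information is $\Sigma_\theta=E_\theta\ell_\theta\ell_\theta^T$. We write $\langle u,v\rangle_\theta=u^T\Sigma_\theta v$, and $\|\cdot\|_\theta$ for the corresponding norm. No product structure is assumed, and $\Sigma_\theta$ need not be close to diagonal.

Gaussian location models whose covariance has eigenvalues bounded away from $0$ and $\infty$ are regular, even with $b=\infty$. For $b<\infty$, so are linear and logistic regression with any well-conditioned sub-Gaussian design (Appendix A.2).

Limits are taken along sequences of models with $b$ and $\kappa$ fixed and $s\ge1$. The basic assumption is
$$s/d\to0,\qquad sL=o(n).\tag{1}$$

**Theorem 1A.** *In a regular model satisfying (1), uniformly in $m\ge1$,*
$$R_{n,m}\sim\frac mN\,sL+\frac s2\log\frac Nn.\tag{2}$$
*If $\bar s$ satisfies (1), the estimator of Section 4.1 attains (2) simultaneously for all $1\le s\le\bar s$.*

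MJ consider $X\sim N_d(\mu,I)$ and $Y\sim N_d(\mu,rI)$. By sufficiency, this is the Gaussian location model with $\mu=\sqrt n\,\theta$ and $r=n/m$, and (2) becomes their value $sL/(1+r)$. For $m=1$, formula (2) gives $sL/n$ as the exact risk of density estimation. The second term in (2) is the classical parametric cost, and it matters only when $\log(N/n)$ is at least of order $L$.

We next consider the usual hierarchical spike-and-slab prior:
$$\eta\sim\mathrm{Beta}(1,d+1),\qquad \theta_j\,|\,\eta\ \overset{\text{i.i.d.}}\sim\ (1-\eta)\delta_0+\eta\,\mathrm{Cauchy}(0,n^{-1/2}).\tag{3}$$
Here $n^{-1/2}$ is the scale of the slab. Let $\Pi$ be this prior conditioned on $\Theta$, and let $\hat p_\Pi$ be its Bayes predictive density. The prior does not involve $s$, $m$ or $\alpha$. For the analysis of $\hat p_\Pi$ we strengthen (1) to
$$s/d\to0,\quad b<\infty,\quad sL^3=o(n),\quad\log(n/s)=O(L),\quad m\asymp n.\tag{4}$$
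The fourth condition holds whenever $d\ge n$. The risk is described by the ideal penalized error
$$Q_t(\theta)=\min_{a\in\mathbb R^d}\Big\{\frac t2\|\theta-a\|_\theta^2+L\|a\|_0\Big\}.\tag{5}$$

**Theorem 1B.** *In a regular model satisfying (4), uniformly in $\theta\in\Theta[s]$,*
$$\rho(\theta,\hat p_\Pi)=Q_{n+m}(\theta)-Q_n(\theta)+o(sL).$$
*For each fixed $\alpha\in(0,1)$, also uniformly,*
$$\rho_\alpha(\theta,\hat p_\Pi)\le Q_{n+\alpha m}(\theta)-Q_n(\theta)+o(sL).$$

In the sequence model, the first formula has main term
$$\sum_j\Big[\min\{(1+r^{-1})\mu_j^2/2,\,L\}-\min\{\mu_j^2/2,\,L\}\Big].$$
Each summand peaks at MJ's predictive threshold $\{2Lr/(1+r)\}^{1/2}$ and vanishes beyond the estimation threshold $(2L)^{1/2}$. Formula (5) gives the corresponding shape when coordinates interact.

MJ ask in their Discussion whether their findings extend to a family of losses. The next theorem answers this for the Rényi family.

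**Theorem 1C.** *Fix $\alpha\in(0,1]$. In a regular model satisfying (4),*
$$R^\alpha_{n,m}\sim\sup_{\Theta[s]}\rho_\alpha(\theta,\hat p_\Pi)\sim\frac{\alpha m}{n+\alpha m}\,sL .$$
*In the sequence model of MJ, with $r$ fixed and no bound on $\mu$, the minimax risk is asymptotic to $\alpha sL/(\alpha+r)$ whenever $s/d\to0$.*

Thus changing the loss has the same effect as shortening the horizon from $m$ to $\alpha m$.

### 1.2. Background and previous work

*Sparse prediction.* The minimax rule of MJ combines thresholding with a discrete prior. Exactly minimax Bayes rules for the Gaussian sequence model were later given by Mukherjee and Johnstone (2022), Gangopadhyay and Mukherjee (2019), and Zhai and Ročková (2026). These rules are tuned with $s$. Yano, Kaneko and Komaki (2021) found the exact constant, with adaptation, for sparse Poisson sequences. Ročková (2023) proved that hierarchical spike-and-slab priors adapt at the minimax rate, and obtained rates for regression.

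The exact results in these papers rest on reduction to one coordinate, which is not available here. Losses of Rényi type have been studied without sparsity by, among others, Ghosh, Mergel and Datta (2008) and Maruyama, Matsuda and Ohnishi (2019).

*Analogy with point estimation.* The quadratic risk $2s\log(d/s)$ for Gaussian sequences is due to Donoho, Johnstone, Hoch and Stern (1992). It was extended to linear regression with isotropic Gaussian design by Su and Candès (2016) and Guo, Ghosh, Weng and Maleki (2024). Abramovich and Grinshtein (2016) give rates for generalized linear models.

*Information-theoretic tools.* Our upper bound extends the progressive mixture [Barron (1987), Yang and Barron (1999), Catoni (2004)] from one future observation to many. It conditions on an initial sample, as in Liang and Barron (2004), and uses a square-root likelihood, as in Walker and Hjort (2001).

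The quantity (5) is an index of resolvability in the sense of Barron and Cover (1991). Such indices are standard upper bounds for the redundancy of a Bayes mixture. The main step toward Theorem 1B is a matching lower bound, which is a sparse analog of the theorem of Clarke and Barron (1990). Concavity of mutual information in the sample size is used much as in Reeves and Pfister (2016). Our least favorable priors behave like the all-or-nothing priors of Reeves, Xu and Zadik (2019).

### 1.3. Further results

*Plug-in estimates.* The constant 2 of sparse point estimation is also universal.

**Proposition 2.** *In a regular model satisfying (1), with $b<\infty$,*
$$\inf_{\hat\theta}\sup_{\Theta[s]}E_\theta K(\theta,\hat\theta)\sim\frac{sL}n,\qquad\inf_{\hat\theta}\sup_{\Theta[s]}E_\theta\|\hat\theta-\theta\|_\theta^2\sim\frac{2sL}n .$$

The best plug-in density therefore has maximum K–L risk $\sim msL/n$. For $m=O(n)$ it is inefficient by the factor $1+m/n$, as MJ found for Gaussian sequences.

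*Graphical models.* Our method also applies when the number of active parameters far exceeds $n$. Fix $k\ge1$ and $\beta>1$, and consider these classes of laws on $g$ variables. In each class the graph is unknown.

* (a) All Bayesian networks of in-degree at most $k$ over a fixed finite alphabet with at least two letters.
* (b) All Ising models of degree at most $k$ with couplings and fields in $[-\beta,\beta]$.
* (c) All centered Gaussian graphical models of degree at most $k$ whose precision matrix has spectrum in $[1/\beta,\beta]$.

**Theorem 3.** *Let $g\to\infty$, $n/\log g\to\infty$ and $\log(N/n)=o(\log g)$. The minimax K–L risk is asymptotic to*
$$\frac mN\,k\,g\log g\quad\text{for class (a)},\qquad\frac mN\,\frac k2\,g\log g\quad\text{for classes (b) and (c)}.$$
*For trees, that is, class (a) with $k=1$, it is attained by a density computable in polynomial time.*

For Bayesian networks with $m=1$, rates up to constant or logarithmic factors appear in Daskalakis and Pan (2021) and Bhattacharyya et al. (2021, 2024). The last of these papers also mixes add-one rules over graphs. Devroye, Mehrabian and Reddad (2020) give total variation rates for undirected models. To our knowledge the constants are new even for $m=1$.

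### 1.4. Organization of the paper

Section 2 explains the constants and collects tools. Section 3 proves the lower bounds in Theorems 1A and 1C. Section 4 constructs estimators and proves Proposition 2. Section 5 analyzes the Bayes rule, and Section 6 treats graphical models.

*Glossary.* $N=n+m$; $L=\log(d/s)$; $K$ and $B$ are the one-observation K–L and Bhattacharyya divergences; $\Pi$ is the prior (3); $Q_t$ is defined in (5). The letters $c,C$ denote positive constants that may change from line to line.

## 2. Proof overview and interpretation

### 2.1. The factor $m/N$

A sequential predictor may incur its total risk at any time during the sample. By averaging, we can make the future bear only its proportional share.

**Lemma 4.** *Let $0\le n_0\le n$, and let $q$ be a predictive density for $Z_{n_0+1:N}$ given $Z_{1:n_0}$. There is a predictive density $\hat p$ for $Y$ given $X$ whose K–L risk, under every i.i.d. law, is at most $m/(N-n_0)$ times that of $q$.*

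*Proof.* Let $q_i(\cdot|z_{1:i-1})$ be the successive conditionals of $q$, and let $\rho_i$ be their one-step risks. The risk of $q$ is $\sum_{i>n_0}\rho_i$. For $n<i\le N$, define
$$\hat p_i(\cdot|z_{1:i-1})=\frac1{N-n_0}\Big[m\,q_i(\cdot|z_{1:i-1})+\sum_{j=n_0+1}^nq_j(\cdot|z_{1:j-1})\Big],$$
and let $\hat p=\prod_{i>n}\hat p_i$. By convexity, the risk of $\hat p_i$ is at most $(m\rho_i+\sum_{n_0<j\le n}\rho_j)/(N-n_0)$. Sum over $i$. ∎

Ignorance of the support costs $\log\binom ds\sim sL$ over the whole sample. The future's share is $(m/N)sL$.

### 2.2. Heuristics for the lower bound and the Bayes rule

Place $s$ spikes at random, each carrying K–L information $L/N$ per observation. The past supplies at most $(n/N)sL$ information about their positions, while past and future together nearly reveal them. The difference $(m/N)sL$ is the predictive risk.

For Rényi loss, each spike should instead carry $L/(n+\alpha m)$. One must then account for atypical futures in which some spikes appear shrunken.

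The K–L risk of a Bayes rule is the difference between its redundancies at times $N$ and $n$. We therefore need a sharp *lower* bound on redundancy at each $\theta$. We prove it by testing $\theta$ against all competing supports together. This is possible because the projections of $\theta$ on those supports have very small metric entropy (Lemma 10).

### 2.3. Two tools

The first tool is proved in Appendix A.1.

**Lemma 5.** *In a regular model there are constants $c>0$ and $\lambda\ge1$ such that the following hold uniformly for $\|\theta\|\le b$ and $\|u\|,\|v\|\le c$.*

* *(a) $E_\theta\ell_\theta=0$ and $\lambda^{-1}I\preceq\Sigma_\theta\preceq\lambda I$.*
* *(b) Each of $K(\theta,\theta+u)$, $K(\theta+u,\theta)$ and $\alpha^{-1}D_\alpha(P_\theta\|P_{\theta+u})$ equals $\frac12\|u\|_\theta^2+O(\|u\|^3)$. Also $E_{\theta+u}\log^2(p_{\theta+u}/p_\theta)=O(\|u\|^2)$.*
* *(c) $E_{\theta+u}e^{\langle v,\ell_\theta\rangle}=1+\langle u,v\rangle_\theta+\frac12\|v\|_\theta^2+O\big(\|v\|(\|u\|^2+\|v\|^2)\big)$.*

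The second comes from a theorem of Le Cam (1973) and Birgé (2006). Suppose that, in a family of laws, every Hellinger ball can be covered by $e^D$ balls of half the radius, where $D\ge1$. Then there is an estimator in the family, based on $t$ observations, whose Hellinger error exceeds $x$ with probability at most $Ce^{-ctx^2}$ whenever $tx^2\ge CD$.

For $b<\infty$, (R1) makes the Hellinger and Euclidean distances equivalent on $\Theta$. For the $k$-sparse subfamily we may therefore take $D=Ck\log(ed/k)$, which gives the following.

**Lemma 6.** *Let $b<\infty$ and $1\le k\le d$. There is a $k$-sparse estimator $\tilde\theta\in\Theta$, based on $t$ observations, such that*
$$P_\theta(\|\tilde\theta-\theta\|>\omega)\le Ce^{-ct\omega^2}$$
*for all $k$-sparse $\theta\in\Theta$, whenever $t\omega^2\ge Ck\log(ed/k)$.*

## 3. Theorems 1A and 1C: Lower bound proof

### 3.1. Rényi loss

**Proposition 7.** *In a regular model satisfying (1), with $m\asymp n$ and fixed $\alpha\in(0,1)$,*
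$$R_{n,m}^\alpha\ge(1-o(1))\frac{\alpha m}{n+\alpha m}\,sL .$$

*Proof.* Put
$$\tau^2=\frac{2L}{n+\alpha m},\qquad h=\frac{m\tau^2}2,\qquad\text{so that}\quad\frac{n\tau^2}2=L-\alpha h .$$
Both $h$ and $L-\alpha h$ are of order $L$, and $s\tau^2\to0$. The target value is $\alpha hs$. Fix $\varepsilon\le1/2$ with $1/\varepsilon$ an integer. Remainders may depend on $\varepsilon$ and $\alpha$.

*The prior.* Write $\Sigma_0=D\Gamma D$, where $D$ is positive diagonal and $\Gamma$ has unit diagonal. We use the paving theorem of Marcus, Spielman and Srivastava (2015). It states that the indices of a symmetric matrix $A$ with zero diagonal can be split into $O(x^{-4})$ blocks whose principal submatrices have norm at most $x\|A\|$.

Apply this to $\Gamma-I$ with $x=1/L$, and keep the largest block. Relabel it $\{1,\dots,d'\}$, where $d'\ge cd/L^4$. On this block $\|\Gamma-I\|=O(1/L)$.

Let $S$ be a uniformly chosen $s$-subset of $\{1,\dots,d'\}$. Set $\theta_S=\tau D^{-1}1_S$, which eventually lies in $\Theta[s]$, and write $P_S$ for its law. Let $f$ consist of the first $d'$ coordinates of $D^{-1}\ell_0$.

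*Two tail bounds.* By Lemma 5(c), for $\|v\|=O(\tau\sqrt s)$,
$$\log E_Se^{\langle v,f\rangle}\le\tau\langle v,1_S\rangle+\|v\|^2/2+o(s\tau^2).$$
For $t\in\{n,m\}$, let $z$ be the average of $f/\tau$ over $t$ observations. Chernoff's bound with $v=\tau w$ gives, uniformly for $\|w\|^2=O(s)$,
$$P_S\{\langle w,z-1_S\rangle\ge\|w\|^2\}\le\exp\{-t\tau^2\|w\|^2/2+o(sL)\}.\tag{6}$$

Next, for a nonrandom index set $F$ and $\gamma\in(0,1]$, put $A=e^{\varepsilon L}\max\{s,\,|F|e^{-t\tau^2\gamma^2/2}\}$. We claim that eventually
$$P_S\big\{\#\{j\in F:z_j\ge\gamma\}>A\big\}\le e^{-sL/\alpha}.\tag{7}$$
Let $k=\lceil2s/(\alpha\varepsilon)\rceil$, which is eventually at most $A/2$. On the event in (7), at least $A/2$ of the counted indices lie outside $S$. They contain at least $(A/2k)^k$ subsets of size $k$.

By (6) with $w=\gamma1_J$, a given $k$-subset $J$ of $F\setminus S$ has all its $z_j\ge\gamma$ with probability at most $e^{-kt\tau^2\gamma^2/2+o(sL)}$. There are at most $(e|F|/k)^k$ such subsets. Markov's inequality therefore bounds the probability in (7) by $(2e\cdot e^{-\varepsilon L})^ke^{o(sL)}$, which proves the claim.

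*The past.* Write $x$ and $y$ for the vectors $z$ computed from $X$ and $Y$. Let $F=\{j:x_j\ge1-\varepsilon\}$. Let $\mathcal G$ be the event that
$$|F|\le se^{\alpha h+3\varepsilon L},\qquad|S\setminus F|\le\varepsilon s,\qquad\log\frac{p_S^n(X)}{p_0^n(X)}\le s(L-\alpha h)+\varepsilon sL.\tag{8}$$
Each condition holds with probability tending to one. The first follows from (7), applied to all $d'$ indices. For the second, apply (6) with $w=-\varepsilon1_J$ to each of the at most $2^s$ sets $J\subset S$ with $|J|>\varepsilon s$. The third follows from Lemma 5(b) and Chebyshev's inequality.

*The future.* Let $\mathcal C=\{0,\varepsilon,\dots,1\}$. Define the *level* of index $j$ as the largest element of $\mathcal C$ not exceeding $\max(y_j,0)$. Let $\mathcal H=\mathcal H(X)$ be the set of futures such that, for every $\gamma\in\mathcal C$,
$$\#\{j\in F\text{ of level }\gamma\}\le s\exp\{h(\alpha-\gamma^2)_++4\varepsilon L\}.\tag{9}$$
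On $\mathcal G$, condition (9) is automatic for $\gamma=0$. Applying (7) conditionally on $X$ to the other levels gives
$$P_S^m(\mathcal H^c)\le|\mathcal C|e^{-sL/\alpha}\quad\text{on }\mathcal G.\tag{10}$$

For a pattern $c\in\mathcal C^s$, let $E_{S,c}$ be the set of futures in which the $i$th smallest element of $S$ has level $c_i$, for every $i$. Use (6) with $w$ equal to $-(1-c_i-\varepsilon)_+$ at that element and zero off $S$. This gives
$$P_S^m(E_{S,c})\le\exp\Big\{-h\sum_i(1-c_i)^2+2\varepsilon hs+o(sL)\Big\}.\tag{11}$$

*The mass that an estimator can give to $E_{S,c}$.* Fix $X$, a future in $\mathcal H$ and a pattern $c$. We count the sets $S$ with $|S\setminus F|\le\varepsilon s$ for which this future lies in $E_{S,c}$.

There are at most $e^{\varepsilon sL+O(s)}$ choices for $S\setminus F$. Suppose that $\gamma$ occurs $k_\gamma$ times in $c$. By (9), the part of $S\cap F$ at level $\gamma$ has at most
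$$\exp\{k_\gamma[h(\alpha-\gamma^2)_++4\varepsilon L]+s\}$$
choices. The total count is thus at most $\exp\{h\sum_i(\alpha-c_i^2)_++5\varepsilon sL+O(s)\}$.

Each $S$ has prior probability at most $e^{-sL+o(sL)}$. Change the law of $X$ to $P_0^n$ by the last condition in (8), and then sum over $S$. For any estimator $\hat p$ we obtain
$$E\big[1_{\mathcal G}\,\hat p(E_{S,c}\cap\mathcal H\,|X)\big]\le\exp\Big\{-h\sum_i\min(\alpha,c_i^2)+6\varepsilon sL+o(sL)\Big\}.\tag{12}$$

*Conclusion.* Let $W=\int(p_S^m)^\alpha\hat p(\cdot|X)^{1-\alpha}$, so that $W\le1$. By Hölder's inequality,
$$W\le P_S^m(\mathcal H^c)^\alpha+\sum_cP_S^m(E_{S,c})^\alpha\,\hat p(E_{S,c}\cap\mathcal H\,|X)^{1-\alpha}.$$
There are $e^{O(s)}$ patterns, and for every real $\gamma$,
$$\alpha(1-\gamma)^2+(1-\alpha)\min(\alpha,\gamma^2)\ge\alpha(1-\alpha).$$
Combining (10)–(12) with Jensen's inequality and $\alpha h\le L$, we find that eventually
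$$E[1_{\mathcal G}W]\le\exp\{-\alpha(1-\alpha)hs+9\varepsilon sL\}.$$
By Markov's inequality, the nonnegative loss $-(1-\alpha)^{-1}\log W$ is at least $\alpha hs-10\varepsilon sL/(1-\alpha)$ with probability tending to one. Let $\varepsilon\downarrow0$. ∎

For the sequence model in Theorem 1C, choose $n$ with $sL=o(n)$ and put $m=\lfloor n/r\rfloor$. By adding noise to $Y$, a predictor for variance ratio $r$ yields one for the ratio $n/m\ge r$ with no larger risk. By sufficiency, it then yields one for the i.i.d. location model. Proposition 7 gives the lower bound $(1-o(1))\alpha sL/(\alpha+r)$.

### 3.2. K–L loss at every horizon

Since $D_1\ge D_\alpha$, letting $\alpha\uparrow1$ in Proposition 7 shows that
$$R_{n,m}\ge(1-o(1))(m/N)sL\tag{13}$$
when $m\asymp n$. By passing to subsequences, it remains to treat $m/n\to0$ and $m/n\to\infty$.

Repeating a predictor $k$ times gives $R_{n,km}\le kR_{n,m}$. Taking $k=\lceil\varepsilon n/m\rceil$ and then $\varepsilon\downarrow0$ proves (13) when $m/n\to0$. Marginalizing shows that $R_{n,m}$ increases with $m$, which proves (13) when $m/n\to\infty$.

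For $x\ge1$ we have $\log x\le(1-1/x)(1+\log x)$. Hence (13) is the full lower bound in (2) if $\log(N/n)=o(L)$. We may therefore suppose that $\log(N/n)\ge cL$.

For a finitely supported prior, let $I(t)$ be the mutual information between $\theta$ and $Z_{1:t}$. The Bayes K–L risk is $I(N)-I(n)$, and so
$$R_{n,m}\ge I(N)-I(n),\qquad I(n)\le n\,E\,D_1(P_\theta\|P_0).\tag{14}$$

Put $M=L+\log(N/n)$ and $\zeta=(\kappa M/N)^{1/2}$. Form $s$ disjoint blocks of $\lfloor d/s\rfloor$ coordinates. Independently in each block, choose one coordinate uniformly, and give it a uniformly chosen value from $\{\zeta,2\zeta,\dots\}\cap(0,n^{-1/2}]$. The number $A$ of possibilities per block satisfies
$$A\le e^M,\qquad\log A=L+\tfrac12\log(N/n)-O(\log M).$$
Since $\|\theta\|^2\le s/n$, the prior is supported on $\Theta[s]$, and $I(n)\le\kappa s$.

Distinct possibilities within a block are at least $\zeta$ apart. Following Haussler and Opper (1997), we bound the conditional entropy by
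$$H(\theta|Z_{1:N})=E\log\sum_{\theta'}\frac{p_{\theta'}^N}{p_\theta^N}\le2E\log\sum_{\theta'}\Big(\frac{p_{\theta'}^N}{p_\theta^N}\Big)^{1/2}\le2\log E\sum_{\theta'}e^{-NB(\theta,\theta')}.$$
By (R1), the last sum is at most $(1+Ae^{-M})^s\le2^s$. Thus $R_{n,m}\ge s\log A-O(s)$, which completes the lower bound in Theorem 1A.

## 4. Upper bound proofs

### 4.1. Theorem 1A

We first predict within a submodel. Given a measure $\nu$ on its parameters, put
$$q^\nu(z_{n_0+1:N}|z_{1:n_0})=\frac{\int\prod_{i\le n_0}p_a(z_i)^{1/2}\prod_{i>n_0}p_a(z_i)\,\nu(da)}{\int\prod_{i\le n_0}p_a(z_i)^{1/2}\,\nu(da)} .$$

**Lemma 8.** *Suppose that $\int e^{-n_0B(\theta,a)}\nu(da)<\infty$ and $0<\nu(V)<\infty$. The K–L risk of $q^\nu$ at $\theta$ is at most*
$$\log\int e^{-n_0B(\theta,a)}\nu(da)-\log\nu(V)+\frac N{\nu(V)}\int_VK(\theta,a)\,\nu(da).$$

*Proof.* Let $l'(a)$ and $l''(a)$ be the log likelihood ratios of $a$ to $\theta$ for the first $n_0$ observations and for the rest. The risk is
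$$E\log\int e^{l'/2}d\nu-E\log\int e^{l'/2+l''}d\nu .$$
In the first term, move the expectation inside the logarithm. In the second, restrict the integral to $V$ and apply Jensen's inequality to $\nu/\nu(V)$. ∎

For $S\subset\{1,\dots,d\}$, let $\nu_S$ be Lebesgue measure on $\Theta\cap\mathbb R^S$, with $\nu_\emptyset=\delta_0$. Let $\theta\in\Theta[s]$ have support $S$, and take for $V$ the cube in $\mathbb R^S$ with center $\theta$ and half-width $N^{-1/2}$. By (R1), the first integral in Lemma 8 is at most $(\pi\kappa/n_0)^{|S|/2}$. The risk of $q^{\nu_S}$ is therefore at most
$$\frac{|S|}2\log\frac N{n_0}+C|S|.\tag{15}$$

Let $w_S$ be the probability of support $S$ under (3), and let $\pi_k$ be the probability that $|S|=k$. Direct integration gives
$$\pi_0=\frac{d+1}{2d+1},\qquad\frac{\pi_{k+1}}{\pi_k}=\frac{d-k}{2d-k}.$$
Since $w_S=\pi_{|S|}/\binom d{|S|}$, it follows that
$$\pi_0\ge\tfrac12,\qquad\pi_k\le2^{-k},\qquad\log(1/w_S)\le|S|L+O(s)\quad\text{for }|S|\le s.\tag{16}$$

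Our estimator is the result of applying Lemma 4 to $q=\sum_Sw_Sq^{\nu_S}$, with $n_0=\lceil n/\log(d/\bar s)\rceil$. Here $n_0=o(n)$, and $\log(n/n_0)\le\log L$ for all $s\le\bar s$. By (15) and (16), its risk on $\Theta[s]$ is at most
$$\frac m{N-n_0}\Big[sL+\frac s2\log\frac Nn+O(s\log L)\Big].$$
This is at most $1+o(1)$ times the right side of (2). Theorem 1A is proved. ∎

### 4.2. The sequence model in Theorem 1C

Use in each coordinate the predictive law
$$(1-w(x))\,N(0,r)+w(x)\,N(x,1+r),\qquad w(x)=\tfrac12\min\{1,e^{x^2/2-L}\}.$$
Rényi divergence is additive over coordinates. Moreover, for $0<\alpha\le1$,
$$Q\ge wQ'\quad\Longrightarrow\quad D_\alpha(P\|Q)\le D_\alpha(P\|Q')+\log(1/w).\tag{17}$$

Keeping only the first component bounds the risk at $\mu=0$ by $2E_0w(X)=O(\sqrt L\,s/d)$. It also bounds the risk at any $\mu$ by $\alpha\mu^2/(2r)+\log2$.

The second component has constant K–L risk. Keeping it alone bounds the risk by
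$$E_\mu(L-X^2/2)_++O(1)\le(L-\mu^2/2)_++O(\sqrt L),$$
because $x\mapsto(L-x^2/2)_+$ is $\sqrt{2L}$-Lipschitz. The smaller of the two bounds is at most $\alpha L/(\alpha+r)+O(\sqrt L)$. Summing over coordinates gives the result. ∎

### 4.3. Proof of Proposition 2

Put $\delta^2=sL/n$ and $\omega=\delta^{3/4}$. Compute the estimator $\tilde\theta$ of Lemma 6, with $k=s$, from $\lceil\delta^{1/4}n\rceil$ observations. The event $\mathcal E=\{\|\tilde\theta-\theta\|\le\omega\}$ fails with probability at most $C\exp(-c\delta^{-1/4})=o(\delta^2)$. Both losses are bounded on $\Theta$, so $\mathcal E^c$ contributes $o(\delta^2)$ to the risk of any $\Theta$-valued estimator.

Apply Section 4.1, with $m=1$ and $\bar s=s$, to the remaining observations. Restrict each $\nu_S$ to the ball of radius $2\omega$ about $\tilde\theta$, discard any measure that vanishes, and renormalize the weights. On $\mathcal E$ this ball contains the cube $V$, so the conditional K–L risk is still at most $(1+o(1))\delta^2$.

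The resulting density is a mixture $\hat p=\int p_a\,\xi(da)$. Let $\hat\theta$ be the mean of $\xi$, and put $v=\hat\theta-\theta$. On $\mathcal E$, the measure $\xi$ is supported within $3\omega$ of $\theta$. The variational formula for K–L divergence and Lemma 5 give
$$D_1(P_\theta\|\hat p)\ge-\log\int E_ae^{-\langle v,\ell_\theta\rangle}\xi(da)\ge\tfrac12\|v\|_\theta^2-O(\omega^3)\ge K(\theta,\hat\theta)-O(\omega^3).$$
Since $\omega^3=o(\delta^2)$, both upper bounds follow.

The lower bound for $K$ is Theorem 1A with $m=1$. For quadratic loss, take any $\hat\theta$, and replace it by $\tilde\theta$ whenever $\hat\theta\notin\Theta$ or $\|\hat\theta-\tilde\theta\|>(\lambda+1)\omega$. On $\mathcal E$, this does not increase the loss and leaves an error of size $O(\omega)$. Lemma 5(b) then transfers the lower bound from $K$. ∎

## 5. Theorem 1B: Risk of the Bayes rule

Assume (4) throughout this section. Let $M_t=\int P_a^t\,\Pi(da)$, and define
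$$\Lambda_t(\theta)=D_1(P_\theta^t\|M_t),\qquad G(\theta)=\sum_j\log(1+n\theta_j^2).$$
The first quantity is the redundancy of the mixture. The second is the price of the Cauchy tails.

**Proposition 9.** *Uniformly in $\theta\in\Theta[s]$ and integers $t\in[n,N]$,*
$$\Lambda_t(\theta)=G(\theta)+Q_t(\theta)+o(sL).$$

Fix $\theta$ and put $\delta^2=sL/t$. Taking $a=\theta$ in (5) gives $Q_t\le sL$. Also $G\le s\log(1+nb^2/s)=O(sL)$ by (4). Choose a constant $C_0\ge1$ with $G+Q_t\le C_0sL$.

We use repeatedly the inequality $1+x^2\le2(1+y^2)(1+(x-y)^2)$. With Jensen's inequality, it shows that if $|J|\le s$ and $n\|\theta'-\theta\|^2=O(sL^2)$, then
$$\sum_{j\in J}\big|\log(1+n\theta_j'^2)-\log(1+n\theta_j^2)\big|=O(s\log L).\tag{18}$$

### 5.1. Upper bound on the redundancy

Let $a$ attain the minimum in (5). Then $\|a\|_0\le s$ and $\|a-\theta\|=O(\delta)$. Let $V$ be the cube of half-width $n^{-1/2}$ about $a$, in the coordinates of its support. Its radius is $o(\delta)$, so $V\subset\Theta$. By (16), (18) and Lemma 5(b),
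$$-\log\Pi(V)\le G+L\|a\|_0+o(sL),\qquad\sup_{\theta'\in V}D_\alpha(P_\theta\|P_{\theta'})\le\frac\alpha2\|\theta-a\|_\theta^2+o(\delta^2),\tag{19}$$
for each fixed $\alpha\in(0,1]$. These estimates hold for every real $t\in[n,N]$. Jensen's inequality gives
$$\Lambda_t\le-\log\Pi(V)+t\sup_{\theta'\in V}K(\theta,\theta')\le G+Q_t+o(sL).$$

### 5.2. A covering lemma

For a set $S$, let $a_S^*$ be the projection of $\theta$ on $\mathbb R^S$ in the inner product $\langle\cdot,\cdot\rangle_\theta$. The bounds in the next lemma do not involve $d$.

**Lemma 10.** *Let $k\ge s$, $\omega>0$ and $0<\varepsilon<1/2$. There is a finite set $\mathcal A\subset\mathbb R^d$ with*
$$\log|\mathcal A|\le Cs\log\frac1\varepsilon\,\log\frac k{s\varepsilon},\qquad\max_{a\in\mathcal A}\|a\|_0\le Cs\log\frac1\varepsilon,$$
*and with the following property. If $|S|\le k$ and $\theta$ is within Euclidean distance $\omega$ of $\mathbb R^S$, then some $a\in\mathcal A$ is supported in $S$ and satisfies either $\|a\|_0\ge s$ or $\|a-a_S^*\|\le\varepsilon\omega$.*

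*Proof.* Write $\Sigma=\Sigma_\theta$, and write $x_J$ for the vector $x$ with its entries outside $J$ set to zero. We run a thresholded gradient descent from $a_0=\theta_S$. Given $a_i$, put
$$r_i=\Sigma(\theta-a_i),\qquad F_i=\Big\{j:|r_{ij}|>\frac{\varepsilon\omega}{2\lambda\sqrt k}\Big\}.$$
If $|S\cap F_i|\ge s$, stop and output the indicator vector of the first $s$ elements of $S\cap F_i$. Otherwise set $a_{i+1}=a_i+\lambda^{-1}(r_i)_{S\cap F_i}$.

We have $\|a_0-\theta\|\le\omega$, and hence $\|a_S^*-\theta\|\le\lambda\omega$. The normal equations give $(r_i)_S=\Sigma_{SS}(a_S^*-a_i)$. The entries of $r_i$ in $S\setminus F_i$ have total norm at most $\varepsilon\omega/(2\lambda)$. Therefore
$$\|a_{i+1}-a_S^*\|\le(1-\lambda^{-2})\|a_i-a_S^*\|+\frac{\varepsilon\omega}{2\lambda^2},$$
and so $\|a_i-a_S^*\|\le2\lambda\omega(1-\lambda^{-2})^i+\varepsilon\omega/2$. If the procedure has not stopped after $C\log(1/\varepsilon)$ steps, output the current iterate. It is within $\varepsilon\omega$ of $a_S^*$. Each step adds fewer than $s$ coordinates, which gives the sparsity bound.

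Let $\mathcal A$ be the set of outputs as $S$ varies. The preceding estimates give $\|r_i\|\le4\lambda^2\omega$, and hence $|F_i|\le Ck/\varepsilon^2$. There are at most $2^s$ possible starting points. Given $a_i$, the set $F_i$ does not depend on $S$, and the next step is determined by a subset of $F_i$ of size at most $s$. Each step thus has at most $\{Ck/(s\varepsilon^2)\}^s$ outcomes. Multiplying these counts bounds $|\mathcal A|$. ∎

### 5.3. Lower bound on the redundancy

Fix $\gamma\in(0,1)$. We construct an event $A$ such that
$$P_\theta^t(A)\to1,\qquad M_t(A)\le\exp\{-G-Q_t+\gamma sL+o(sL)\}.\tag{20}$$
Data processing gives $\Lambda_t\ge P_\theta^t(A)\log(1/M_t(A))-\log2$. Since $G+Q_t=O(sL)$ and $\gamma$ is arbitrary, (20) completes the proof of Proposition 9.

*Large or distant parameters.* Let $k=\lceil2C_0sL\rceil$. By (16),
$$\Pi(\|\theta'\|_0>k)\le2e^{-C_0sL}.$$
Put $\omega=C_1\delta\sqrt L$ for a large constant $C_1$, so that $t\omega^2=C_1^2sL^2$. Since $k\log(ed/k)=O(sL^2)$, Lemma 6 applies at sparsity $k$ and radius $\omega/2$.

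Let $A_0=\{\|\tilde\theta-\theta\|\le\omega/2\}$. Then $P_\theta^t(A_0)\to1$. Also $P_{\theta'}^t(A_0)\le e^{-C_0sL}$ for every $k$-sparse $\theta'\in\Theta$ farther than $\omega$ from $\theta$. It remains to treat
$$\mathcal N=\{\theta':\|\theta'\|_0\le k,\ \|\theta'-\theta\|\le\omega\}.$$

*Prior mass in $\mathcal N$.* We claim that, for every set $J$ of size $O(s\log L)$,
$$\Pi(\theta'\in\mathcal N,\ \operatorname{supp}\theta'\supset J)\le\exp\{-G-L|J|+o(sL)\}.\tag{21}$$
By (16), we may replace $\Pi$ by the unconditioned prior at the cost of a factor 2. Given that the support has any particular size at most $k$, it contains $J$ with probability at most $(k/d)^{|J|}=e^{-L|J|+o(sL)}$.

Now fix the support of $\theta'$, and consider the $j\le s$ coordinates that it shares with the support of $\theta$. By (18), applied to the whole support of $\theta$, their joint slab density is at most $n^{j/2}e^{-G+O(s\log L)}$ when $\theta'\in\mathcal N$. These coordinates lie in a $j$-dimensional ball of radius $\omega$. Its volume, multiplied by $n^{j/2}$, is at most $(2\pi e\,n\omega^2/j)^{j/2}=e^{O(s\log L)}$, with the value 1 when $j=0$. This proves (21).

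*The test.* Take $\mathcal A$ from Lemma 10 with $\varepsilon=L^{-2}$. Then $\log|\mathcal A|=O(s\log^2L)=o(sL)$. For $a\in\mathcal A$ put
$$v_a=(a-\theta)\min\Big\{1,\frac{\sqrt2\,\delta}{\|a-\theta\|_\theta}\Big\},$$
with $v_\theta=0$. By (5) and $Q_t\le sL$,
$$\frac t2\|v_a\|_\theta^2\le sL,\qquad\frac t2\|v_a\|_\theta^2+L\|a\|_0\ge Q_t.\tag{22}$$
Let $U=\sum_{i\le t}\ell_\theta(Z_i)$, and define
$$A=A_0\cap\{\langle v_a,U\rangle\le\gamma sL\text{ for all }a\in\mathcal A\}.$$
Chernoff's bound and Lemma 5(c), with $v=\gamma v_a/2$, give
$$P_\theta^t\{\langle v_a,U\rangle>\gamma sL\}\le\exp\{-\gamma^2sL/4+o(sL)\}.$$
A union bound shows that $P_\theta^t(A)\to1$.

*Its power.* Let $\theta'=\theta+u\in\mathcal N$ have support $S$, and let $a\in\mathcal A$ be the vector that Lemma 10 assigns to $S$. We claim that
$$P_{\theta'}^t(A)\le\exp\{-Q_t+L\|a\|_0+\gamma sL+o(sL)\}.\tag{23}$$
This is trivial if $\|a\|_0\ge s$. Otherwise $\|a-a_S^*\|\le\varepsilon\omega$. Because $\theta'\in\mathbb R^S$, orthogonality gives $\langle a_S^*-\theta,u\rangle_\theta=\|a_S^*-\theta\|_\theta^2$. Hence
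$$\langle a-\theta,u\rangle_\theta\ge\|a-\theta\|_\theta^2-O(\varepsilon\omega^2).$$
Here $\varepsilon\omega^2=o(\delta^2)$. Multiplying by the shrinkage factor in $v_a$, which is at most 1, yields
$$\langle v_a,u\rangle_\theta\ge\|v_a\|_\theta^2-o(\delta^2).$$
By Lemma 5(c),
$$P_{\theta'}^t(A)\le e^{\gamma sL}E_{\theta'}e^{-\langle v_a,U\rangle}\le\exp\Big\{\gamma sL-\frac t2\|v_a\|_\theta^2+o(sL)+O(t\delta\omega^2)\Big\}.$$
The last remainder is $O(sL\cdot\delta L)$, which is $o(sL)$ because $sL^3=o(n)$. Now (23) follows from (22).

Multiply (23) by (21) with $J=\operatorname{supp}a$, and sum over $a\in\mathcal A$. The terms $L\|a\|_0$ cancel. Parameters outside $\mathcal N$ contribute at most $3e^{-C_0sL}$. This proves (20), and hence Proposition 9. ∎

### 5.4. Completion of Theorems 1B and 1C

The chain rule gives $\rho(\theta,\hat p_\Pi)=\Lambda_N-\Lambda_n$. The term $G$ cancels in Proposition 9, which proves the first part of Theorem 1B.

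For $\alpha<1$, take $V$ from (19) with $t=n+\alpha m$. Apply (17) to the part of the posterior carried by $V$. Convexity of $D_\alpha$ in its second argument gives
$$\rho_\alpha(\theta,\hat p_\Pi)\le-E_\theta\log\Pi(V|X)+m\sup_{\theta'\in V}D_\alpha(P_\theta\|P_{\theta'}).$$
By Bayes' formula and Jensen's inequality,
$$-E_\theta\log\Pi(V|X)\le-\log\Pi(V)+n\sup_{\theta'\in V}K(\theta,\theta')-\Lambda_n .$$
By (19), the risk is therefore at most $G+Q_{n+\alpha m}-\Lambda_n+o(sL)$. Proposition 9 completes Theorem 1B.

For $t\ge n$, definition (5) gives $Q_n\ge(n/t)Q_t$. Hence
$$Q_{n+\alpha m}-Q_n\le\frac{\alpha m}{n+\alpha m}\,Q_{n+\alpha m}\le\frac{\alpha m}{n+\alpha m}\,sL .$$
Together with Sections 3 and 4.2, this proves Theorem 1C. ∎

## 6. Theorem 3: Graphical models

### 6.1. Lower bound proof

Fix $\gamma>0$ and let $T=\lceil(1+\gamma)N\rceil$. In this section $d$ counts the possible edges, $s$ counts the edges present, and $L=\log(d/s)$ as before.

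**Lemma 11.** *Suppose that $L\to\infty$ and $\tau=(2L/T)^{1/2}\to0$. Let $\mathcal S$ be a family of $s$-subsets of $\{1,\dots,d\}$ with $\log|\mathcal S|\sim sL$. Suppose that laws $P_S,P_0$ and statistics $f_1,\dots,f_d$ satisfy, uniformly in $S\in\mathcal S$, $j$ and $|x|\le\tau$,*
$$D_1(P_S\|P_0)\le(1+o(1))\frac{s\tau^2}2,\qquad E_Sf_j=\tau1\{j\in S\}+o(\tau),$$
$$\log E_Se^{x(f_j-E_Sf_j)}\le(1+o(1))\frac{x^2}2 .$$
*Then the minimax K–L risk over $\{P_S\}$ is at least $(1-o(1))\,msL/T$.*

*Proof.* Let $S$ be uniform on $\mathcal S$, and fix $\varepsilon\in(0,1/2)$. Let $\hat S$ contain those $j$ for which the average of $f_j$ over $T$ observations is at least $(1-\varepsilon)\tau$. Put $J=|S\setminus\hat S|$. Chernoff's bound gives $EJ=o(s)$ and, eventually, $E|\hat S|\le2se^{2\varepsilon L}$.

Describe $S$ by giving $J$, then $S\cap\hat S$, then $S\setminus\hat S$. By Jensen's inequality,
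$$H(S|\hat S)\le\log(s+1)+sE\log\big(e+e|\hat S|/s\big)+E\big[J\log(ed/J)\big]\le(2\varepsilon+o(1))sL .$$
As $\varepsilon$ is arbitrary, $I(T)\sim sL$. By (14), $I(n)\le(1+o(1))nsL/T$.

The increment $I(t+1)-I(t)$ is the Bayes risk of predicting one observation from $t$ others, so it is nonincreasing in $t$. Since $T-n\ge\gamma N$, we conclude that
$$I(N)-I(n)\ge m\,\frac{I(T)-I(n)}{T-n}\ge(1-o(1))\frac{msL}T.\qquad∎$$

In each case below the statistics are $f_{ij}=z_iz_j$, and $L\sim\log g$. Letting $\gamma\downarrow0$ then gives the lower bounds of Theorem 3.

*(a) Bayesian networks.* Use two letters, coded $\pm1$. Take $g_0=\lfloor g/\log g\rfloor$ independent uniform root variables. Each other node $j$ chooses a set $\mathrm{pa}(j)$ of $k$ roots, and has conditional law
$$P(z_j\,|\,\text{roots})=\tfrac12\Big(1+\tau z_j\sum_{i\in\mathrm{pa}(j)}z_i\Big).$$
Here $d=g_0(g-g_0)$, $s=k(g-g_0)$ and $\log|\mathcal S|=(g-g_0)\log\binom{g_0}k\sim sL$. For a root $i$, we have $Ez_iz_j=\tau1\{i\in\mathrm{pa}(j)\}$. The divergence from the uniform law is $s\tau^2/2+O(s\tau^4)$. Hoeffding's lemma supplies the remaining condition.

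*(b) Ising models.* We may take $g$ even, by isolating a vertex if necessary. Let $\mathcal S$ be the set of $k$-regular graphs, so that $d=\binom g2$ and $s=kg/2$. Bender and Canfield (1978) show that $\log|\mathcal S|=(kg/2)\log g+O(g)$.

Put coupling $\tau$ on each edge, with no field. For $i\ne j$,
$$Ez_iz_j=E\Big[z_j\tanh\Big(\tau\sum_{l\sim i}z_l\Big)\Big].$$
This first shows that all correlations are at most $k\tau$ in absolute value. Expanding $\tanh$ then gives $Ez_iz_j=\tau1\{i\sim j\}+O(\tau^2)$.

The log partition function $\psi(\tau)$, normalized by $\psi(0)=0$, therefore satisfies $\psi'(\tau)=s\tau+O(s\tau^2)$. The divergence from the uniform law is $\tau\psi'(\tau)-\psi(\tau)=s\tau^2/2+O(s\tau^3)$. Hoeffding's lemma applies again.

*(c) Gaussian models.* Use the same graphs, with precision matrix $I-\tau A$, where $A$ is the adjacency matrix. Since $\|A\|\le k$, the covariance is $I+\tau A+O(\tau^2)$ in operator norm. The divergence from $N(0,I)$ is
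$$(1+O(\tau))\,\tau^2\operatorname{tr}(A^2)/4=(1+O(\tau))\,s\tau^2/2 .$$
The variables $z_iz_j$ are uniformly subexponential with variance $1+o(1)$, which gives the remaining condition.

### 6.2. Upper bound proof

There are at most $g^{kg}$ graphs in class (a), and at most $(eg/k)^{kg/2}$ in classes (b) and (c). Let $n_0=\lceil n/\log g\rceil$. For each graph we give a predictor of $Z_{n_0+1:N}$ whose risk, over the laws with that graph, is
$$O\big(g\{1+\log(N/n_0)\}\big)=o(g\log g).\tag{24}$$
Mixing uniformly over graphs and applying Lemma 4 then proves the upper bounds.

*(a)* Predict each node from its parents by Laplace's add-one rule. Let the alphabet have $A$ letters. We use the bound
$$E\{1+\mathrm{Bin}(t,x)\}^{-1}\le\{(t+1)x\}^{-1}.$$
With Jensen's inequality, it shows that the add-one rule based on $t$ draws has risk at most $\log\{(t+A)/(t+1)\}\le A/(t+1)$.

Now consider the prediction of $Z_i$. A parent configuration of probability $x$ has occurred $\mathrm{Bin}(i-1,x)$ times. By the same bound, it contributes at most $x\cdot A/(ix)=A/i$ to the risk. The one-step risk is thus at most $gA^{k+1}/i$, and summation gives (24).

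When $k=1$, the mixture density of any initial segment is a sum over rooted forests of products of node weights. The matrix-tree theorem evaluates this sum as a determinant, as in Meilă and Jaakkola (2006). The conditionals required by Lemma 4 are ratios of such determinants, which proves the computational claim.

*(b)* Apply Lemma 8, with $\nu$ Lebesgue measure on the box where all couplings and fields lie in $[-\beta-1,\beta+1]$. Its dimension is $O(g)$. Let $V$ be the cube of half-width $N^{-1/2}$ about $\theta$, and let $\psi$ be the log partition function.

All diagonal second derivatives of $\psi$ are at most 1. Averaging one coordinate at a time therefore shows that the mean of $K(\theta,\cdot)$ over $V$ is $O(g/N)$.

Next, $B(\theta,a)=\{\psi(\theta)+\psi(a)\}/2-\psi((\theta+a)/2)$. To obtain (24) as in (15), it suffices to prove $\nabla^2\psi\succeq cI$ on the box. Color the graph properly with $k+1$ colors. Given the spins outside a color class $J$, those in $J$ are independent, with variances bounded below. Hence
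$$\operatorname{Var}\Big(\sum_iu_iz_i+\sum_{\{i,j\}\text{ edge}}u_{ij}z_iz_j\Big)\ge c\sum_{i\in J}E\Big(u_i+\sum_{j\sim i}u_{ij}z_j\Big)^2\ge c'\sum_{i\in J}\Big(u_i^2+\sum_{j\sim i}u_{ij}^2\Big).$$
The last step uses that every configuration of at most $k$ spins has probability bounded below. Averaging over the color classes gives $\nabla^2\psi\succeq cI$.

*(c)* Let $\nu$ be Lebesgue measure on the precision matrices that are supported on the graph and have spectrum in $[1/(2\beta),2\beta]$. On this convex set, the Hessian of $-\frac12\log\det$ is bounded above and below. Both $K$ and $B$ are therefore comparable to the squared Frobenius distance. Within the cube $V$ of half-width $N^{-1/2}$, eigenvalues move by at most $(k+1)N^{-1/2}$, so $V$ eventually lies in the set. The argument for (15) gives (24). This completes the proof of Theorem 3. ∎

## 7. Discussion

*The role of regularity.* Lemma 4 holds for all i.i.d. laws, so the upper bound needs control only within each submodel. The lower bound does need regularity. For Poisson means that equal zero off the support, Yano, Kaneko and Komaki (2021) obtain the smaller constant $\{r/(1+r)\}^r/(1+r)$. There a single count reveals an active coordinate, so discoveries cannot all be postponed to the end of the sample.

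*Computation.* Apart from the rules for trees and for Section 4.2, our estimators are defined by sums over exponentially many supports. We make no claim that the constants can be attained in polynomial time in general.

*Remaining ranges.* Theorem 1A covers every horizon, while our analysis of the Bayes rule requires $m\asymp n$. For $m=o(n)$, the remainder in Proposition 9 may exceed the risk, and we do not know whether $\hat p_\Pi$ remains exactly minimax. Rényi orders $\alpha>1$ and approximately sparse parameter sets are not treated here.

## Appendix

### A.1. Proof of Lemma 5

Write $p_{\theta+u}/p_\theta=1+\Delta$ and $\Delta=\langle u,\ell_\theta\rangle+R$, where $\|R\|_2\le\kappa\|u\|^2$. Expectations and $L^2$ norms refer to $P_\theta$. Since $E\Delta=0$ for all small $u$, we have $E\ell_\theta=0$. The exponential moment in (R2) bounds $\Sigma_\theta$ from above.

Suppose that $|\varphi(x)-c_\varphi x^2|\le C\min(x^2,|x|^3)$ on $[-1,\infty)$. Then
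$$|E\varphi(\Delta)-c_\varphi E\Delta^2|\le C\big(E|\langle u,\ell_\theta\rangle|^3+ER^2\big)=O(\|u\|^3),$$
and so $E\varphi(\Delta)=c_\varphi\|u\|_\theta^2+O(\|u\|^3)$.

The choice $\varphi(x)=(1+x)\log(1+x)-x$ gives the expansion of $K(\theta+u,\theta)$. The choice $\varphi(x)=1+(1-\alpha)x-(1+x)^{1-\alpha}$ gives that of $D_\alpha$. In particular, $B(\theta,\theta+u)=\|u\|_\theta^2/8+O(\|u\|^3)$. With (R1), this bounds $\Sigma_\theta$ from below.

We have shown that $K(\theta+u,\theta)=4B(\theta,\theta+u)+O(\|u\|^3)$. The same computation applies with the two parameters exchanged. Since $B$ is symmetric, this gives the expansion of $K(\theta,\theta+u)$. The last claim in (b) follows from $(1+x)\log^2(1+x)\le x^2$.

For (c), write $e^{\langle v,\ell_\theta\rangle}=1+\langle v,\ell_\theta\rangle+W$. By (R2), $\|W\|_2=O(\|v\|^2)$ and $EW=\frac12\|v\|_\theta^2+O(\|v\|^3)$. Expand $E(1+\Delta)(1+\langle v,\ell_\theta\rangle+W)$, and apply the Cauchy–Schwarz inequality to $ER\langle v,\ell_\theta\rangle$ and $E\Delta W$. ∎

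### A.2. Examples of regular models

For $P_\theta=N(\theta,\Omega^{-1})$ we have $K=4B=u^T\Omega u/2$, $\ell_\theta=\Omega(Z-\theta)$, and $p_{\theta+u}/p_\theta=\exp\{\langle u,\ell_\theta\rangle-K\}$. Both conditions follow when the eigenvalues of $\Omega$ are bounded above and below.

Now let $Z=(x,y)$, where $y$ given $x$ has density $\exp\{y\langle\theta,x\rangle-\psi(\langle\theta,x\rangle)\}$ and $0<\psi''\le C$ on $\mathbb R$. This covers logistic regression and Gaussian linear regression with known variance. Assume $b<\infty$ and, for all unit vectors $v$,
$$E\exp(\langle v,x\rangle^2/C)\le2,\qquad E\langle v,x\rangle^2\ge1/C .$$
Put $\xi=\langle u,x\rangle$ and $\epsilon=y-\psi'(\langle\theta,x\rangle)$. The log likelihood ratio is $l=\xi\epsilon-\chi$, where $0\le\chi\le C\xi^2/2$. Hence $K=E\chi=O(\|u\|^2)$.

Given $x$, the residual $\epsilon$ is sub-Gaussian with a uniform constant. Thus $\ell_\theta=\epsilon x$ has the exponential moment required in (R2). The remainder in (R2) is bounded by $l^2e^{|l|}+\chi$. By Hölder's inequality, its $L^2$ norm is $O(\|u\|^2)$ for small $u$.

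Finally, let $\mathcal E$ be the event that $|\langle\theta,x\rangle|$ and $|\langle\theta+u,x\rangle|$ are at most $M$. For a large constant $M$, the Cauchy–Schwarz inequality gives $E\xi^21_{\mathcal E}\ge E\xi^2/2$. Since $\psi''$ is bounded below on $[-M,M]$, the conditional Hellinger affinity is at most $1-c\xi^2$ on $\mathcal E$. Hence $B\ge c\|u\|^2$.

The law of $x$ cancels from all likelihood ratios, so the predictive rules need not know it.
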